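\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}
\newcommand{\GE}{\mathcal{GE}_n^p}

\title{Uniform Sobolev inequalities on geometric graphs\\ via a pointwise estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mercer and van Gennip recently determined the length scales at which a sequence of geometric graphs in a Lipschitz domain satisfies a Sobolev inequality with a uniform constant. Their proof combines two extension theorems with a count of common neighbours. We give a short proof that needs neither. A single pointwise estimate for a local average reduces the problem to the classical Sobolev embedding and a comparison of norms on a finite set. The same lines cover $p<d$, $p=d$ and $p>d$, and they determine the best constant up to a bounded factor. In particular they give a necessary and sufficient condition for non-uniform vertex masses, a case that had been left open.
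\end{abstract}

\section{Introduction}

We give a short proof of the uniform graph Sobolev inequalities of Mercer and van Gennip \cite[Theorems 5.10 and 5.15]{MvG}. Our main result is Theorem~\ref{thm:main}, and their two theorems are recovered in Corollary~\ref{cor:MvG}. We first sketch the setting, leaving the precise assumptions to Section~\ref{sec:setting}.

A probability measure $\mu$ on a bounded Lipschitz set $\Omega\subset\mathbb{R}^d$ is approximated by probability measures $\mu_n$ on finite sets $V_n\subset\Omega$. A kernel $\eta$ and length scales $\varepsilon_n\to0$ determine the discrete variation of a function $u:V_n\to\mathbb{R}$,
\[
\GE(u):=\frac{1}{\varepsilon_n^{d+p}}\sum_{z\in V_n}\sum_{w\in V_n}\eta\left(\frac{|z-w|}{\varepsilon_n}\right)|u(z)-u(w)|^p\mu_n(z)\mu_n(w).
\]
For $q\geq p\geq 1$ the question is whether
\begin{equation}\label{eq:question}
\|u\|_{L^q(V_n;\mu_n)}\leq C\left(\|u\|_{L^p(V_n;\mu_n)}+\GE(u)^{1/p}\right)
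\end{equation}
holds with one constant $C$ for all $n$ and all $u$.

Write $\gamma:=\frac1p-\frac1q$, and let $\Lambda_n^-$ and $\Lambda_n^+$ be the smallest and largest vertex masses. For $p<d$ and $q\leq\frac{dp}{d-p}$, the main theorem of \cite{MvG} gives \eqref{eq:question} when $\varepsilon_n(\Lambda_n^+)^{1/p+1/q}(\Lambda_n^-)^{-2/p}$ is bounded. If all the masses are comparable, it shows that \eqref{eq:question} is equivalent to boundedness of $\varepsilon_n|V_n|^\gamma$. We prove that, for arbitrary masses, the best constant on the $n$-th graph is comparable to
\[
1+\varepsilon_n(\Lambda_n^-)^{-\gamma}.
\]
This contains both statements and solves the problem posed in \cite[Section 6.5.1]{MvG}.

The proof of the inequality has three parts.
\begin{enumerate}
\item We write $\GE(u)^{1/p}$ as the $L^p$ norm of a function $G_nu$ on the \emph{vertices}, which plays the role of the length of the gradient.
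\item We lift $u$ to $\Omega$ and average it over small balls \emph{intersected with $\Omega$}. At every point, the resulting function $v$ has gradient at most a multiple of $G_nu$, and differs from the lift by at most a multiple of $\varepsilon_nG_nu$.
\item We apply the classical Sobolev inequality to $v$. The remaining error $\varepsilon_nG_nu$ lives on a finite set, where passing from $L^p$ to $L^q$ costs a factor $(\Lambda_n^-)^{-\gamma}$.
\end{enumerate}

The individual tools are known. Lifting by transport maps is taken from Garc\'ia Trillos and Slep\v{c}ev \cite{GTS}. Mollifying at the scale of a nonlocal energy goes back at least to Alberti and Bellettini \cite{AB}. The plan of applying the classical embedding to a mollification is used in \cite{MvG} and, for $p>d$, by Slep\v{c}ev and Thorpe \cite{ST}. Averages normalised by the local mass of the kernel appear in work on graph Laplacians by Burago, Ivanov and Kurylev \cite[Section 5]{BIK} and by Bungert et al.\ \cite[Section 3.2.2]{BCMHY}. The comparison of norms in part~3 is what numerical analysts call an inverse inequality, and combining such inequalities with a conforming reconstruction is a familiar route to inequalities for broken Sobolev spaces \cite{Brenner,BO}. For necessity we use the one-vertex test function of \cite{MvG}, placed at a lightest vertex. Our contribution is the observation that, once the mollification estimate is kept in pointwise form, these tools give the whole theorem.

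Related Sobolev inequalities are proved for convolution energies in \cite{AGL} and for polyhedral meshes in \cite{HTZ}. We do not use them, nor any result of \cite{MvG}.

The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:setting} lists the assumptions and the textbook facts about Lipschitz sets that we need.
\item Section~\ref{sec:inequalities} contains the entire proof: the pointwise estimate in Section~\ref{sec:pointwise} and the Sobolev inequalities in Section~\ref{sec:sobolev}.
\item Section~\ref{sec:discussion} compares the argument with the original one and records two by-products.
\end{itemize}

\section{Geometric graph setting and notation}\label{sec:setting}

Let $\Omega\subset\mathbb{R}^d$ be open and bounded with Lipschitz boundary, and let $\mu$ be a probability measure on $\Omega$ with Lebesgue density $\rho$. We write $B_r(x)$ for an open Euclidean ball and $\mathfrak{L}^d$ for Lebesgue measure. For each $n\in\mathbb{N}$ we are given a finite set $V_n\subset\Omega$, a probability measure $\mu_n$ on $V_n$ and a number $\varepsilon_n>0$, with $\varepsilon_n\to0$. Set
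\[
\Lambda_n^-:=\min_{z\in V_n}\mu_n(z),\qquad \Lambda_n^+:=\max_{z\in V_n}\mu_n(z).
\]
We take $\Lambda_n^->0$, as the conditions in \cite{MvG} implicitly do. For the kernel $\eta:[0,\infty)\to[0,\infty)$ and $t\geq0$, put $\aleph_\eta^t:=\int_0^\infty\eta(s)s^{d+t-1}\,ds$.

\begin{assumptions}\label{assum}
The following conditions are numbered as in \cite[Assumptions 4.3]{MvG}.
\begin{enumerate}
\item[(i)] For some $K>0$ there are Borel maps $T_n:\Omega\to V_n$ that push $\mu$ forward to $\mu_n$ and satisfy $|T_n(x)-x|\leq K\varepsilon_n$ for all $x\in\Omega$.
\item[(ii)] $\eta$ is non-increasing, and it is positive and continuous at $0$.
\item[(iii)] $D^{-1}\leq\rho\leq D$ on $\Omega$ for some $D>0$.
\item[(iv)] $\mathfrak{D}^{-1}\leq|V_n|\,\mu_n(z)\leq\mathfrak{D}$ for some $\mathfrak{D}>0$, all $n$ and all $z\in V_n$.
\end{enumerate}
\end{assumptions}

For $f:V_n\to\mathbb{R}$ we abbreviate $\|f\|_q:=\|f\|_{L^q(V_n;\mu_n)}$. Under (i),
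\begin{equation}\label{eq:lift}
\|f\circ T_n\|_{L^q(\Omega;\mu)}=\|f\|_q\qquad(1\leq q\leq\infty).
\end{equation}
The symbol $\lesssim_n$ hides a constant that is independent of $n$, of the function under consideration and of the point at which it is evaluated.

We call a pair $1\leq p\leq q\leq\infty$ with $p<\infty$ \emph{admissible} in the following three cases: $p<d$ and $q\leq\frac{dp}{d-p}$; $p=d$ and $q<\infty$; or $p>d$. Throughout, $\gamma:=\frac1p-\frac1q$.

We need two classical facts. First, every point of $\Omega$ is the vertex of a congruent copy of one fixed finite cone, contained in $\Omega$ \cite[Theorem 1.2.2.2]{Grisvard}. Hence for each $r_0>0$ there is a $c>0$ with
\begin{equation}\label{eq:cone}
\mathfrak{L}^d(\Omega\cap B_r(x))\geq cr^d\qquad(x\in\Omega,\ 0<r\leq r_0).
\end{equation}
Second, for admissible $(p,q)$ the Sobolev embedding theorem \cite[Theorem 4.12]{AF} gives a constant $C$ with
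\begin{equation}\label{eq:classical}
\|v\|_{L^q(\Omega)}\leq C\|v\|_{W^{1,p}(\Omega)}\qquad(v\in W^{1,p}(\Omega)).
\end{equation}
Under (iii), Lebesgue norms on $\Omega$ are equivalent to the corresponding norms with respect to $\mu$.

\section{Graph functional inequalities}\label{sec:inequalities}

Fix $p\in[1,\infty)$. For $u:V_n\to\mathbb{R}$ and $z\in V_n$ define
\[
G_nu(z):=\left(\frac1{\varepsilon_n^{d+p}}\sum_{w\in V_n}\eta\left(\frac{|z-w|}{\varepsilon_n}\right)|u(w)-u(z)|^p\mu_n(w)\right)^{1/p},
\qquad\text{so that}\quad \|G_nu\|_p=\GE(u)^{1/p}.
\]

\subsection{A pointwise estimate}\label{sec:pointwise}

\begin{lemma}\label{lem:pointwise}
Assume (i), (ii) and (iii) from Assumptions~\ref{assum}, and suppose that $\eta(R)>0$ for some $R>2K$. Then for every $n$ and every $u:V_n\to\mathbb{R}$ there is a $v\in C^1(\Omega)$ such that
\begin{equation}\label{eq:pointwise}
|v(x)-u(T_n(x))|+\varepsilon_n|\nabla v(x)|\lesssim_n\varepsilon_n\,G_nu(T_n(x))\qquad\text{for all }x\in\Omega.
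\end{equation}
\end{lemma}

\begin{proof}
Put $\widetilde u:=u\circ T_n$ and $r:=(R-2K)\varepsilon_n$. Take a smooth $\varphi:\mathbb{R}^d\to[0,1]$ that is supported in $B_r(0)$, equals $1$ on $B_{r/2}(0)$ and has $|\nabla\varphi|\leq3/r$. Define
\[
m(x):=\int_\Omega\varphi(x-y)\,d\mu(y),\qquad v(x):=\frac1{m(x)}\int_\Omega\varphi(x-y)\,\widetilde u(y)\,d\mu(y).
\]
Fix $x\in\Omega$ and let $B:=\Omega\cap B_r(x)$. By (iii) and \eqref{eq:cone}, with $r_0=R\sup_n\varepsilon_n$,
\begin{equation}\label{eq:mass}
\varepsilon_n^d\lesssim_n\mu(\Omega\cap B_{r/2}(x))\leq m(x)\leq\mu(B)\lesssim_n\varepsilon_n^d.
\end{equation}
In particular $m>0$, so $v\in C^1(\Omega)$. The definition of $v$ and the quotient rule give
\begin{align*}
v(x)-\widetilde u(x)&=\frac1{m(x)}\int_B\varphi(x-y)\big(\widetilde u(y)-\widetilde u(x)\big)\,d\mu(y),\\
\nabla v(x)&=\frac1{m(x)}\int_B\nabla\varphi(x-y)\big(\widetilde u(y)-v(x)\big)\,d\mu(y).
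\end{align*}
Let $A:=\frac1{\mu(B)}\int_B|\widetilde u(y)-\widetilde u(x)|\,d\mu(y)$. By \eqref{eq:mass}, the first identity yields $|v(x)-\widetilde u(x)|\lesssim_n A$, and the second then yields $\varepsilon_n|\nabla v(x)|\lesssim_n A+|\widetilde u(x)-v(x)|\lesssim_n A$.

It remains to bound $A$. For $y\in B$ we have $|T_n(x)-T_n(y)|\leq r+2K\varepsilon_n=R\varepsilon_n$. So Jensen's inequality, the monotonicity of $\eta$ and (i) give
\[
A^p\leq\frac1{\eta(R)\mu(B)}\int_\Omega\eta\left(\frac{|T_n(x)-T_n(y)|}{\varepsilon_n}\right)|\widetilde u(y)-\widetilde u(x)|^p\,d\mu(y)
=\frac{\varepsilon_n^{d+p}}{\eta(R)\mu(B)}\,\big(G_nu(T_n(x))\big)^p.
\]
By \eqref{eq:mass}, $A\lesssim_n\varepsilon_nG_nu(T_n(x))$.
\end{proof}

\subsection{Graph Sobolev inequalities}\label{sec:sobolev}

\begin{theorem}\label{thm:main}
Let $(p,q)$ be admissible. Assume (i), (ii) and (iii) from Assumptions~\ref{assum}, and suppose that $\eta(R)>0$ for some $R>2K$. Then, for all $n$ and all $u:V_n\to\mathbb{R}$,
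\begin{equation}\label{eq:main}
\|u\|_q\lesssim_n\|u\|_p+\left(1+\varepsilon_n(\Lambda_n^-)^{-\gamma}\right)\GE(u)^{1/p}.
\end{equation}
If also $\aleph_\eta^0<\infty$, then the best constant $C_n$ in \eqref{eq:question} on the $n$-th graph satisfies
\[
C_n\lesssim_n1+\varepsilon_n(\Lambda_n^-)^{-\gamma}\lesssim_nC_n.
\]
In that case \eqref{eq:question} holds uniformly in $n$ if and only if $\big(\varepsilon_n(\Lambda_n^-)^{-\gamma}\big)_{n\in\mathbb{N}}$ is bounded.
\end{theorem}

\begin{proof}
Every $f:V_n\to\mathbb{R}$ satisfies $\Lambda_n^-\|f\|_\infty^p\leq\|f\|_p^p$, and therefore
\begin{equation}\label{eq:inverse}
\|f\|_q\leq\|f\|_\infty^{1-p/q}\|f\|_p^{p/q}\leq(\Lambda_n^-)^{-\gamma}\|f\|_p.
\end{equation}
Let $v$ be given by Lemma~\ref{lem:pointwise}. Taking $L^p$ and $L^q$ norms in \eqref{eq:pointwise}, and using \eqref{eq:lift}, (iii) and $\varepsilon_n\lesssim_n1$, we get
\begin{equation}\label{eq:norms}
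\|v\|_{W^{1,p}(\Omega)}\lesssim_n\|u\|_p+\|G_nu\|_p,\qquad
\|u\|_q\lesssim_n\|v\|_{L^q(\Omega)}+\varepsilon_n\|G_nu\|_q.
\end{equation}
In the second inequality, apply \eqref{eq:classical} to $v$ and \eqref{eq:inverse} to $G_nu$. Together with the first inequality this proves \eqref{eq:main}, and with it the upper bound for $C_n$.

For the lower bound, let $u$ be the indicator function of a vertex $z$ with $\mu_n(z)=\Lambda_n^-$. Then $\|u\|_q=(\Lambda_n^-)^{1/q}$ and $\|u\|_p=(\Lambda_n^-)^{1/p}$. For $y=z+\varepsilon_nh\in\Omega$ we have $|z-T_n(y)|\geq\varepsilon_n(|h|-K)_+$, so
\[
\GE(u)\leq\frac{2\Lambda_n^-}{\varepsilon_n^{d+p}}\int_\Omega\eta\left(\frac{|z-T_n(y)|}{\varepsilon_n}\right)d\mu(y)
\leq\frac{2D\Lambda_n^-}{\varepsilon_n^{p}}\int_{\mathbb{R}^d}\eta\big((|h|-K)_+\big)\,dh.
\]
The last integrand is at most $\eta(0)$ for $|h|\leq2K$ and at most $\eta(|h|/2)$ elsewhere, so the integral is finite when $\aleph_\eta^0<\infty$. Inserting $u$ into \eqref{eq:question} now gives $(\Lambda_n^-)^{1/q}\lesssim_nC_n(\Lambda_n^-)^{1/p}/\varepsilon_n$, that is, $\varepsilon_n(\Lambda_n^-)^{-\gamma}\lesssim_nC_n$. Constant functions show that $C_n\geq1$.
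\end{proof}

By (ii) we can fix an $R>0$ with $\eta(R)>0$. Set $S(\eta):=R/4$.

\begin{corollary}[{\cite[Theorems 5.10 and 5.15]{MvG}}]\label{cor:MvG}
Let $(p,q)$ be admissible. Assume (i) with $K\leq S(\eta)$, (ii) and (iii) from Assumptions~\ref{assum}, and let $\aleph_\eta^t<\infty$ for some $t\geq0$. Then \eqref{eq:question} holds uniformly in $n$ if
\[
\left(\frac{\varepsilon_n(\Lambda_n^+)^{1/p+1/q}}{(\Lambda_n^-)^{2/p}}\right)_{n\in\mathbb{N}}\quad\text{is bounded.}
\]
If (iv) holds as well, then \eqref{eq:question} holds uniformly in $n$ if and only if $\big(\varepsilon_n|V_n|^\gamma\big)_{n\in\mathbb{N}}$ is bounded.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} applies, since $2K<R$ and $\aleph_\eta^0\leq\eta(0)+\aleph_\eta^t$. The first claim follows from
\[
(\Lambda_n^-)^{-\gamma}=\frac{(\Lambda_n^-)^{1/p+1/q}}{(\Lambda_n^-)^{2/p}}\leq\frac{(\Lambda_n^+)^{1/p+1/q}}{(\Lambda_n^-)^{2/p}}.
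\]
The second follows because (iv) makes $\Lambda_n^-$ comparable to $|V_n|^{-1}$.
\end{proof}

\begin{remark}
Theorem 5.10 of \cite{MvG} is the case $p<d$, $t>q$, and Theorem 5.15 is the case $p>d$, $q=\infty$, $t>p$. The thresholds for $K$ constructed there are at most $\frac1{8b}$, where $b$ is chosen so that $\eta$ is bounded away from zero on $[0,\frac1b]$. Taking $R=\frac1b$ shows that the corollary covers every $K$ allowed in \cite{MvG}.
\end{remark}

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with the original proof}

The mollification in \cite{MvG} uses whole balls, which may leave $\Omega$. That proof therefore extends functions across $\partial\Omega$, discretises a collar around $\Omega$, and extends the graphs and graph functions into the collar \cite[Lemmas 5.1--5.4]{MvG}. Here the division by $m(x)$ removes the need for all three constructions. The boundary enters Lemma~\ref{lem:pointwise} only through the volume bound \eqref{eq:cone}.

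The original proof also passes from $q$ to $p$ in a sum over \emph{edges}. Done directly, this loses a power of the degree, which is recovered by counting common neighbours \cite[Lemmas 3.3 and 4.12]{MvG}. In $G_nu$ the sum over neighbours already carries the exponent $p$. Only a sum over \emph{vertices} remains, and for that the elementary bound \eqref{eq:inverse} is sharp. For the same reason the case $p>d$ needs no separate argument.

\subsection{The range of $K$}

For $\eta=\mathbf{1}_{[0,1]}$, Theorem~\ref{thm:main} allows every $K<\frac12$, whatever the domain. It fails for every $K>\frac12$ when $q>p$. To see this, let $\mu$ be Lebesgue measure on $(0,1)^d$. Cut the cube into equal boxes, with $n$ divisions in the first direction and $Mn$ in each of the others, and let $T_n$ send each box to its centre. Then (i) holds with
\[
\varepsilon_n:=\frac{\sqrt{1+(d-1)M^{-2}}}{2Kn},
\]
and $\varepsilon_n<\frac1n$ if the integer $M$ is fixed large enough. The indicator function of the vertices with a given first coordinate then has zero variation, so $C_n\geq n^\gamma$. However, $\varepsilon_n(\Lambda_n^-)^{-\gamma}\lesssim_nn^{d\gamma-1}\leq1$.

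\subsection{H\"older regularity on graphs}

The pointwise estimate also controls H\"older quotients. For this we use Morrey's inequality \cite[Theorem 4.12, Part II]{AF}: if $p>d$ and $0<\beta\leq1-\frac dp$, then $W^{1,p}(\Omega)$ embeds continuously in $C^{0,\beta}(\overline\Omega)$.

\begin{proposition}\label{prop:holder}
Let $p>d$ and $0<\beta\leq1-\frac dp$. Under the hypotheses of Lemma~\ref{lem:pointwise}, for all $n$, all $u:V_n\to\mathbb{R}$ and all $z,w\in V_n$,
\[
\frac{|u(z)-u(w)|}{\max\{|z-w|,\varepsilon_n\}^\beta}\lesssim_n\|u\|_p+\left(1+\varepsilon_n^{1-\beta}(\Lambda_n^-)^{-1/p}\right)\GE(u)^{1/p}.
\]
\end{proposition}

\begin{proof}
Put $\delta:=\max\{|z-w|,\varepsilon_n\}$, and choose $x\in T_n^{-1}(z)$ and $y\in T_n^{-1}(w)$. Then $|x-y|\leq(1+2K)\delta$. By Lemma~\ref{lem:pointwise} and Morrey's inequality,
\[
|u(z)-u(w)|\lesssim_n|v(x)-v(y)|+\varepsilon_n\|G_nu\|_\infty\lesssim_n\delta^\beta\left(\|v\|_{W^{1,p}(\Omega)}+\varepsilon_n^{1-\beta}\|G_nu\|_\infty\right).
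\]
Now use the first inequality in \eqref{eq:norms}, and \eqref{eq:inverse} with $q=\infty$.
\end{proof}

Join two vertices when they are at most $\varepsilon_n$ apart, and let $\mathrm{d}_n$ be the resulting graph distance. For $z\neq w$ we have $\varepsilon_n\mathrm{d}_n(z,w)\geq\max\{|z-w|,\varepsilon_n\}$. So, under (iv), Proposition~\ref{prop:holder} gives a uniform bound for the $\beta$-H\"older seminorm with respect to $\varepsilon_n\mathrm{d}_n$ whenever $\varepsilon_n^{1-\beta}|V_n|^{1/p}$ is bounded. This condition was shown to be necessary, and conjectured to be sufficient, in \cite[Section 6.5.2]{MvG}.

\end{document}
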